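\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Elliptic Lax functions and chains\\ beyond general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $N\times N$ elliptic Lax function with $d$ poles in general position is known to be a product of $d$ one-pole
factors, and this representation splits the quadratic Sklyanin bracket. We replace general position by the
assumption that the elementary divisors are linear: for all $d$ if $N=2$, and for all sufficiently large $d$ if $N\ge3$.
In these cases every symplectic leaf with simple zeroes is covered by finitely many products of one-pole leaves.
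Neither restriction can be dropped. The representation may fail for $2\le d\le (N-1)(N-2)$ even when all zeroes are simple,
and it may fail for any $N,d\ge2$ when quadratic elementary divisors are allowed.
\end{abstract}

\section{Introduction}

Periodic spin chains are governed by Lax equations
$$
\dot L=[P,L]
$$
on spaces of meromorphic matrix functions of a spectral parameter $z$. We study the case when $z$ runs over an
elliptic curve $\Gamma=\CC/(\mathbb Z+\tau\mathbb Z)$. Let $N\ge2$, $\epsilon=e^{2\pi i/N}$,
$Q=\mathrm{diag}(1,\epsilon,\dots,\epsilon^{N-1})$, and let $\Lambda$ be the cyclic shift with $\Lambda Q=\epsilon Q\Lambda$.
A \emph{Lax function with $d$ poles} is a meromorphic $N\times N$ matrix such that
\begin{equation}\label{monod}
L(z+1)=QL(z)Q^{-1},\qquad L(z+\tau)=\Lambda L(z)\Lambda^{-1},
\end{equation}
$\det L\not\equiv0$, and the poles are bounded by a divisor $z_1+\dots+z_d$. The points $z_m$ may coincide.
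Lax functions carry the quadratic bracket
\begin{equation}\label{bracket}
\{L(u)\stackrel{\otimes}{,}L(v)\}=[r(u-v),L(u)\otimes L(v)]
\end{equation}
with Belavin's r-matrix~\cite{Be}. For $N=2$ and $d=1$ it defines the Sklyanin algebra~\cite{Sk}.

In terms of the residues of $L$ the bracket is complicated~\cite{CLOZ}. It becomes a direct sum of one-pole brackets
in a \emph{multiplicative representation}
\begin{equation}\label{mult}
L(z)=B_d(z)B_{d-1}(z)\cdots B_1(z).
\end{equation}
Here $B_m$ has at most a simple pole at $z_m$, has no other poles on $\Gamma$, and satisfies~(\ref{monod}) with an extra constant
factor $e^{-2\pi i\Delta_m}$ in the second relation. The numbers $\Delta_m$ are arbitrary, subject to $\sum\Delta_m=0$.
Soloviev~\cite[Theorems 5 and 6]{So}, building on Krichever's chains~\cite{Kr}, proved for $N=2$ that~(\ref{mult}) exists on a
Zariski open set of Lax functions and splits the bracket. Odesskii~\cite[Proposition 5]{Od} had factorized generic matrix
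theta-functions of any size. Hurtubise and Markman~\cite{HM} described the symplectic leaves and gave birational
Darboux coordinates on them. The factorization results concern an unspecified open set. They do not tell whether a given function has a
representation, or whether the products fill a single leaf of maximal dimension.

The rational case suggests an answer. By a theorem of Markus and Mereutsa~\cite{MM} (see also~\cite{GLR}), a monic matrix polynomial
with linear elementary divisors is a product of linear factors. Krupnik~\cite{Kru} extended this to elementary
divisors of degree at most two. Put $\theta=\theta_{11}$ and
$$
T(z)=L(z)\prod_{m=1}^d\theta(z-z_m).
$$
We call $L$ \emph{simple} if all elementary divisors of the entire function $T$ are linear. Equivalently,
$\dim\ker T(y)$ equals the order of $\det T$ at every point $y$. This holds, in particular, when the $Nd$ zeroes of $\det T$ are distinct.
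One would like every simple Lax function to have a multiplicative representation. We show that this is true in rank two,
false in every higher rank, and true again in every rank for long chains:
\begin{itemize}
\item If $N=2$, every simple Lax function has a multiplicative representation (Theorem~\ref{T:two}).
\item For every $N$ there is a number $d_0(N)$, independent of the curve and of the poles, such that the same holds
for all $d\ge d_0(N)$ (Theorem~\ref{T:long}).
\item For $2\le d\le(N-1)(N-2)$ there are Lax functions with distinct zeroes and no multiplicative representation
(Theorem~\ref{T:short}).
\item For all $N,d\ge2$ there are Lax functions with elementary divisors of degree at most two and no multiplicative
representation (Theorem~\ref{T:double}). So the analogue of Krupnik's theorem fails.
\end{itemize}
In the first two cases the products of one-pole leaves form a finite symplectic atlas on every leaf with distinct zeroes
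(Theorem~\ref{T:atlas}).

The problem amounts to ordering a set of Hecke modifications so that the intermediate bundles remain stable.
Such modifications are described in rank two in~\cite{Bo}. For higher rank we borrow two ideas from combinatorics: the
absorbing method~\cite{RRS}, and the uncrossing of tight sets of a submodular function~\cite{Ed}.
The proof also uses compactness and gives no explicit value of $d_0(N)$. For $N\ge3$ we know only that
$d_0(N)>(N-1)(N-2)$, and the exact threshold remains open.

\section{Degree 1 bundles and chains}

Let $V$ be the bundle on $\Gamma$ whose sections satisfy
$$
s(z+1)=Qs(z),\qquad s(z+\tau)=e^{-2\pi i(z+\tau/2)/N}\Lambda s(z).
$$
It is stable of rank $N$ and degree $1$. We use the following facts from Atiyah's classification~\cite{At,Tu}.
For a given rank and a given determinant of coprime degree there is exactly one stable bundle, and its endomorphisms are scalars.
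A semistable bundle of integer slope $m$ is a successive extension of line bundles of degree $m$.

\begin{lemma}\label{L:crit}
A bundle $G$ of rank $N$ and degree $Nm+1$ is stable if and only if $\Hom(G,A)=0$ for all $A\in\Pic^m\Gamma$.
\end{lemma}
\begin{proof}
Necessity is clear. If $G$ is not stable, it has a semistable quotient of rank less than $N$ and slope less than $m+1/N$.
This slope is then at most $m$. The quotient has a non-zero map to some $A\in\Pic^m\Gamma$, by Riemann--Roch if
the slope is less than $m$, and by the second fact above otherwise.
\end{proof}

Let $\OO_{d,c}$ be the line bundle of degree $d$ with the multipliers $(-1)^d$ and $(-1)^de^{-\pi id\tau-2\pi i(dz-c)}$, and put
$\Theta_{d,c}=\Hom(V,V\otimes\OO_{d,c})$. Every stable bundle of rank $N$ and degree $Nd+1$ is isomorphic to some $V\otimes\OO_{d,c}$.
The function $T$ belongs to $\Theta_{d,c}$ with $c=\sum z_m$, and Representation~(\ref{mult}) is the same as a factorization
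$$
T=T_d\cdots T_1,\qquad T_m=\theta(z-z_m)B_m\in\Theta_{1,c_m},\qquad c_m=z_m-\Delta_m.
$$
Each $T_m(z+c_m)/\theta(z)$ is a one-pole Lax function.
The meromorphic sections $s$ of $V$ for which $Ts$ is holomorphic form a bundle $V'\supset V$ isomorphic to $V\otimes\OO_{d,c}$.

\begin{lemma}\label{L:chain}
The function $L$ has a multiplicative representation if and only if there is a chain of stable bundles
$V=G_0\subset G_1\subset\dots\subset G_d=V'$ with $\deg G_m=Nm+1$.
\end{lemma}
\begin{proof}
Given the factors, take $G_m=(T_m\cdots T_1)^{-1}(V\otimes\OO_{m,c_1+\dots+c_m})$. Given the chain, choose isomorphisms
$G_m\to V\otimes\OO_{m,c_1+\dots+c_m}$, taking the identity for $m=0$ and $T$ for $m=d$. The inclusion $G_{m-1}\subset G_m$
then becomes an element $T_m\in\Theta_{1,c_m}$.
\end{proof}

Conversely, every inclusion of stable bundles of rank $N$ and degrees $1$ and $Nd+1$ comes from some $T$, after tensoring by a line bundle.
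Its elementary divisors are those of the quotient sheaf. A shift of $z$ gives $c$ any prescribed value.

For a bundle $G$ of rank $N$, let $\PP(G)$ be the variety of lines in its fibres. A \emph{configuration} is a finite set (or tuple)
$S\subset\PP(G)$ whose part $S_y$ in each fibre $G_y$ is linearly independent. Let $G_S\supset G$ be the sheaf of sections with at most
simple poles and with residues in the spans $\langle S_y\rangle$. Then $\deg G_S=\deg G+|S|$, and for any line bundle $A$
\begin{equation}\label{hom}
\Hom(G_S,A)=\{\phi\in\Hom(G,A):\ \phi(\ell)=0\text{ for all }\ell\in S\}.
\end{equation}
We call $S$ \emph{stable} if $N$ divides $|S|$ and $G_S$ is stable. We call it \emph{orderable} if it has an ordering in which every initial
segment of length divisible by $N$ is stable. Tensoring $G$ by a line bundle does not affect these notions.

Configurations of $n$ lines form an open subset of $\PP(G)^n$. Over this subset the bundles $G_S^*$ form an algebraic family, as
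the kernels of the surjections $G^*\to\bigoplus_{\ell\in S}\ell^*$. Hence stability and orderability are Zariski open conditions.

If $L$ is simple, then $V'=V_Z$, where the stable configuration $Z$ consists of bases of the spaces $\ker T(y)$, and $|Z|=Nd$.
By Lemma~\ref{L:chain}, a multiplicative representation exists whenever $Z$ is orderable.

\section{Rank 2 case}

\begin{theorem}\label{T:two}
For $N=2$, every simple Lax function has a multiplicative representation.
\end{theorem}
\begin{proof}
We show by induction on $d$ that a stable configuration $Z$ of $2d$ lines is orderable. Let $d\ge2$. It is enough to find a stable pair
$S\subset Z$, because then $V_S$ is a twist of $V$ and the remaining lines give a stable configuration in $\PP(V_S)$.
If two lines lie over the same point $y$, they form such a pair, with $V_S=V(y)$. So assume that they lie over distinct points.

For $A\in\Pic^1\Gamma$ the space $\Hom(V,A)$ is spanned by one map $\phi_A$. Put $\mathcal A(\ell)=\{A:\phi_A(\ell)=0\}$.
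By Lemma~\ref{L:crit} and~(\ref{hom}), a pair $\{\ell,\ell'\}$ is stable exactly when $\mathcal A(\ell)$ and $\mathcal A(\ell')$ are disjoint.

Let $\ell$ lie over $y$. The bundle $V_\ell$ is semistable of degree $2$, since a line subbundle of degree at least $2$ would meet $V$ in degree at least $1$.
Thus every $A\in\mathcal A(\ell)$ is a quotient of $V_\ell$. Any other $A'\in\mathcal A(\ell)$ receives a non-zero map from the kernel of $V_\ell\to A$, so
it is isomorphic to that kernel, and $A\otimes A'\cong(\det V)(y)$. Therefore $\mathcal A(\ell)$ has at most two elements,
and if it has two, it determines $y$.

Suppose that the $2d\ge4$ sets $\mathcal A(\ell)$ intersect pairwise. Then they have a common element $A$. This is obvious if one of them is a
singleton, and otherwise they are at least four distinct, pairwise adjacent edges of a graph. By~(\ref{hom}), $\phi_A$ extends to $V_Z$.
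This is impossible, because $V_Z$ is stable of slope $d+1/2>1$.
\end{proof}

\section{Arbitrary rank: general modifications}

Let $Y_1,\dots,Y_p\subset\PP(G)$ be irreducible closed subvarieties that project onto $\Gamma$. Repetitions are allowed.
For a vector $\nu$ of non-negative integers put $Y^\nu=\prod Y_i^{\nu_i}$, $\nu(I)=\sum_{i\in I}\nu_i$ and $|\nu|=\sum\nu_i$.
We write $Y^t$ if all $\nu_i=t$, and $I^c$ for the complement of $I$.
The collection $(Y_i)$ is a \emph{frame} if $p=N$ and all but finitely many fibres $G_y$ have a basis $\ell_1,\dots,\ell_N$ with $\ell_i\in Y_i$.

\begin{lemma}\label{L:frame}
If $G$ is stable and $(Y_i)$ is a frame, then a general point of $Y^t$ is a stable configuration.
\end{lemma}
\begin{proof}
The irreducible variety $Y^t$ contains a configuration made of bases of $t$ distinct fibres. It gives the stable bundle
$G(y_1+\dots+y_t)$, and stability is open.
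\end{proof}

\begin{lemma}\label{L:count}
Let $X\subset\PP(V)$ be a configuration, $Y_1,\dots,Y_p\subset\PP(V)$ be as above, and $|X|+|\nu|=Nm$. Let $\Phi_I$ be the variety of pairs
$(A,[\phi])$, where $A\in\Pic^m\Gamma$ and $\phi\in\Hom(V,A)$ is non-zero and vanishes on $X$ and on all $Y_i$, $i\in I$.
Suppose that each $\Phi_I$ is empty or has dimension less than $\nu(I^c)$. Then $X\cup S$ is stable for a general $S\in Y^\nu$.
\end{lemma}
\begin{proof}
Stratify $\Phi_\emptyset$ by the set $I$ of indices for which $\phi$ vanishes on $Y_i$. For a fixed $\phi$ in this stratum,
the tuples $S$ annihilated by $\phi$ have codimension at least $\nu(I^c)$ in $Y^\nu$. So a general $S$ is annihilated by no $\phi$,
and Lemma~\ref{L:crit} applies.
\end{proof}

Now fix a frame in $\PP(V)$ and a countable algebraically closed field $k\subset\CC$ over which $\Gamma$, $V$ and the frame are defined.
A point $R\in Y^\nu$ is \emph{generic} over a field $k'\supset k$ if $k'(R)$ has transcendence degree $\dim Y^\nu$ over $k'$.
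Such a point lies in every non-empty open subset defined over $k'$, and its subtuples are generic too.
The next lemma inserts arbitrary lines, one at a time, into a chain of generic ones.

\begin{lemma}\label{L:insert}
For every $b$ there is $t_0$ with the following property. If $|X|\le Nb$, a point $R\in Y^{t_0}$ is generic over $k(X)$, and
$X\cup R$ is a stable configuration, then $X\cup R$ is orderable.
\end{lemma}
\begin{proof}
For $I\subset[N]=\{1,\dots,N\}$, let $U_I\subset V$ be the smallest subbundle such that $\PP(U_I)$ contains all $Y_i$, $i\in I$. The function
$g(I)=\rk U_I-|I|$ is non-negative, since $(Y_i)$ is a frame. It is also submodular: $g(I\cup J)+g(I\cap J)\le g(I)+g(J)$.

For $X'\subset X$, let $W(X',I)$ be the image of $V_{X'}$ in the meromorphic sections of $V/U_I$. This is a bundle of rank $n_I=N-|I|-g(I)$ and degree
\begin{equation}\label{degree}
e(X',I)=\deg(V/U_I)+\sum_y\dim\frac{\langle X'_y\rangle+(U_I)_y}{(U_I)_y}.
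\end{equation}
Choose $m_0\ge1$ so that no $V/U_I$ has a line subbundle of degree at least $m_0-Nb$, and put $t_0=m_0+Nb$.
If $\deg A=m\ge m_0$, then $\Hom(A,W(X',I))=0$. By Serre duality and Riemann--Roch,
$$
h(I):=\dim\Hom(W(X',I),A)=mn_I-e(X',I).
$$
This space consists of the maps $V\to A$ that vanish on $X'$ and on all $Y_i$, $i\in I$. It is an intersection over $i\in I$ of subspaces of
$\Hom(V_{X'},A)$, so $-h$ is submodular.

By a \emph{state} we mean a pair $(X',\nu)$ with $|X'|+|\nu|=Nm$ and $m_0\le\nu_i\le t_0$ for all $i$. To it we attach the submodular function
$$
s(I)=\nu(I^c)-h(I)=\nu(I^c)+e(X',I)-mn_I,\qquad s(\emptyset)=1.
$$
Let $S$ be a subtuple of $R$ of type $\nu$. We claim that $X'\cup S$ is stable if and only if
\begin{equation}\label{slack}
s(I)\ge1\quad\text{for all }I\ne[N].
\end{equation}
Suppose that it is stable. If $n_I=0$, then $s(I)=\nu(I^c)\ge1$. Otherwise the image of $V_{X'\cup S}$ in the meromorphic sections of $V/U_I$ has degree at most
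$e(X',I)+\nu(I^c)$ and, by stability, greater than $mn_I$. Conversely, the variety $\Phi_I$ for $X'$ is empty if $h(I)=0$, in particular for $I=[N]$,
and has dimension $h(I)$ otherwise. So~(\ref{slack}) implies stability by Lemma~\ref{L:count} and the genericity of $S$.

We build the ordering from steps of two kinds, each of which adds $N$ lines.
A \emph{free step} adds one line of $R$ from every $Y_j$. It changes $s(I)$ by $g(I)\ge0$.
A \emph{mixed step} $(x,i)$ adds a line $x\in X\setminus X'$ and one line of $R$ from every $Y_j$ with $j\ne i$. It changes $s(I)$ by
\begin{equation}\label{step}
g(I)+\delta_x(I)-\mathbf 1_{i\notin I},\qquad \delta_x(I)=e(X'\cup\{x\},I)-e(X',I)\in\{0,1\}.
\end{equation}
Write $|X|=Na$. We first make $m_0$ free steps, which give stable configurations by Lemma~\ref{L:frame}.
We then make $Na$ mixed steps, using each index $i$ exactly $a$ times in any fixed order. We finish with $t_0-m_0-(N-1)a$ free steps.
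Whichever lines $x$ are chosen, the last configuration is $X\cup R$, and its function $s_{\rm fin}$ satisfies~(\ref{slack}).

It remains to choose $x$ at each mixed step so that~(\ref{slack}) is preserved. Let $i$ be the current index. By~(\ref{step}), the inequality can fail only
for sets in the family
$$
\mathcal T=\{I:\ i\notin I,\ g(I)=0,\ s(I)=1\}.
$$
This family contains $\emptyset$. It is closed under unions, because $g$ and $s$ are submodular, $g\ge0$, and $s\ge1$ on all sets not containing $i$.
Let $I_0$ be its largest member. Adding up the changes of $s(I_0)$ over the remaining steps, the current one included, we get
$$
1\le s_{\rm fin}(I_0)\le s(I_0)+e(X,I_0)-e(X',I_0)-1.
$$
Hence $e(X,I_0)>e(X',I_0)$. By~(\ref{degree}), some $x\in X\setminus X'$, lying over a point $y$, is not contained in
$\langle X'_y\rangle+(U_{I_0})_y$. Then $\delta_x(I)=1$ for all $I\subset I_0$, and the step $(x,i)$ preserves~(\ref{slack}).
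\end{proof}

\section{Arbitrary rank: long chains}

A given Lax function need not have any lines in general position. We show that it has them in the limit $d\to\infty$, which we
take by means of an ultraproduct.

Fix a non-principal ultrafilter on the positive integers; the words ``almost all $j$'' refer to it. The ultrapower $\mathbb K$ of $\CC$ is an algebraically closed field
of characteristic zero and of cardinality $2^{\aleph_0}$. So it is isomorphic to $\CC$, and algebraic statements proved over $\CC$ hold over $\mathbb K$.

Consider the pairs formed by an elliptic curve and a stable bundle on it of rank $N$ and a fixed degree $\pm1$. They are members of one algebraic family of finite type.
Therefore a sequence $(\Gamma_j,G_j)$ of such pairs defines a pair $(\Gamma,G)$ over $\mathbb K$, and the points of $\PP(G)$ are represented by
sequences of points of $\PP(G_j)$. By \L o\'s's theorem~\cite{CK}, a constructible condition on a tuple of fixed length holds in $\PP(G)$
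if and only if it holds in $\PP(G_j)$ for almost all $j$. Stability and orderability are such conditions. By Chevalley's theorem,
so are the conditions obtained from them by quantifying over finitely many further points.

\begin{lemma}\label{L:limit}
Let $Z_j\subset\PP(G_j)$ be stable configurations with $|Z_j|\to\infty$, and let $Z\subset\PP(G)$ be the set of points represented by sequences $\ell_j\in Z_j$.
Then $\PP(G)$ has a frame $(Y_i)$ such that $Z\cap Y_i$ is Zariski dense in $Y_i$ for every $i$.
\end{lemma}
\begin{proof}
Let $Y$ be the union of those components of the Zariski closure of $Z$ that project onto $\Gamma$. The other components lie in finitely many fibres.
Suppose that $Y\subset\PP(U)$ for a proper subbundle $U$. Denote the origin of $\Gamma$ by $o$. For a large integer $n$ there is a non-zero map
$\phi:G\to\OO(no)$ that vanishes on $U$ and on those fibres, and hence on $Z$. It is represented by maps $\phi_j:G_j\to\OO(no)$.
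For almost all $j$, the map $\phi_j$ is non-zero and vanishes on $Z_j$, since otherwise we could form a point of $Z$ not annihilated by $\phi$.
By~(\ref{hom}) it extends to $(G_j)_{Z_j}$. This is impossible, because these bundles are stable and their slopes tend to infinity.

The span of the geometric generic fibre of $Y$ is defined over the function field of $\Gamma$, so it must be the whole fibre of $G$.
Choose $N$ independent points in the geometric generic fibre of $Y$. The components of $Y$ through them form the required frame.
\end{proof}

\begin{lemma}\label{L:peel}
There is $b=b(N)$ with the following property. If $S\subset S'$ are stable configurations in $\PP(V)$ and $|S'\setminus S|>Nb$, then one can remove
$N$ lines of $S'\setminus S$ from $S'$ so that the result is stable.
\end{lemma}
\begin{proof}
Put $G=V_{S'}^*$. For $\ell\in S'\setminus S$ we have $V_{S'\setminus\{\ell\}}^*=G_{\ell^\vee}$ for a unique $\ell^\vee\in\PP(G)$. These lines form a
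configuration, and $V_{S'\setminus X}^*=G_{X^\vee}$ for all $X\subset S'\setminus S$. After a twist, $G$ has degree $-1$.
So it suffices to show that, for a stable $G$ of degree $-1$, every large stable configuration in $\PP(G)$ contains a stable configuration of $N$ lines.

If this is false, apply Lemma~\ref{L:limit} to a sequence of counterexamples $Z_j$. By density and Lemma~\ref{L:frame} with $t=1$, the set $Z$ contains a stable
$N$-tuple. Then so does $Z_j$ for almost all $j$, which is a contradiction.
\end{proof}

Iterating this lemma, we can descend from $S'$ by stable steps to a configuration $S\cup X$ with $|X|\le Nb$. If the latter is orderable, then so is $S'$.
Call a stable configuration $R\subset\PP(V)$ \emph{absorbing} if every stable configuration $R\cup X$ with $|X|\le Nb$ is orderable, where $b=b(N)$.
Thus \emph{a stable configuration that contains an absorbing one is orderable}.

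\begin{lemma}\label{L:absorb}
For every frame in $\PP(V)$ there is $t$ such that a general point of $Y^t$ is absorbing.
\end{lemma}
\begin{proof}
Take $t_0$ from Lemma~\ref{L:insert}, and put $n=N(t_0+b)$ and $t=N^2bn+t_0$. The absorbing points form a constructible set defined over $k$.
So it is enough to consider a point $R\in Y^t$ generic over $k$. It is stable by Lemma~\ref{L:frame}.
Let $R\cup X$ be stable, with $|X|\le Nb$. Since $X$ may depend on $R$, Lemma~\ref{L:insert} does not apply directly.

For $R'\subset R$, let $\kappa(R')$ be the transcendence degree of $k(X,R')$ over $k(R')$. It does not increase when $R'$ grows, and
$\kappa(\emptyset)\le N^2b$ because $\dim\PP(V)=N$. By additivity of the transcendence degree, a subtuple $R_0\subset R\setminus R'$ is generic over
$k(X,R')$ if and only if $\kappa(R'\cup R_0)=\kappa(R')$.

Starting from $\emptyset$, keep adding at most $n$ lines of $R$ at a time as long as this decreases $\kappa$. We end with a set $R_1$ of at most $N^2bn$ lines
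such that adding any $n$ or fewer lines of $R$ leaves $\kappa$ unchanged. Choose a subtuple $R_0\in Y^{t_0}$ of $R\setminus R_1$. It is stable by Lemma~\ref{L:frame}.

By Lemma~\ref{L:peel} we descend from $R\cup X$ to a stable configuration $R_0\cup X_1$, where $X_1\subset X\cup(R\setminus R_0)$ and $|X_1|\le Nb$.
Put $R'=R_1\cup(X_1\cap R)$. The set $R'\cup R_0$ is obtained from $R_1$ by adding at most $n$ lines, so $\kappa(R'\cup R_0)=\kappa(R')$.
Thus $R_0$ is generic over $k(X,R')$, and hence over $k(X_1)$. By Lemma~\ref{L:insert}, $R_0\cup X_1$ is orderable, and therefore so is $R\cup X$.
\end{proof}

\begin{theorem}\label{T:long}
For every $N$ there is $d_0(N)$ such that, on any elliptic curve, every simple $N\times N$ Lax function with $d\ge d_0(N)$ poles has a multiplicative representation.
\end{theorem}
\begin{proof}
Otherwise there are stable configurations $Z_j\subset\PP(V_j)$ that are not orderable, with $|Z_j|\to\infty$. Here $V_j$ is the degree 1 bundle on some curve $\Gamma_j$.
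Lemma~\ref{L:limit} gives a frame over $\mathbb K$ such that the tuples of points of $Z$ are dense in every $Y^t$. By Lemma~\ref{L:absorb}, one such tuple is absorbing.
This is a constructible condition, so $Z_j$ contains an absorbing configuration for almost all $j$. Then $Z_j$ is orderable, which is a contradiction.
\end{proof}

\section{Functions with no multiplicative representation}

\begin{theorem}\label{T:short}
Let $2\le d\le(N-1)(N-2)$. There is a Lax function with $d$ poles such that $\det T$ has $Nd$ distinct zeroes and $L$ has no multiplicative representation.
The zeroes can be taken in general position.
\end{theorem}
\begin{proof}
We work on the surface $\Gamma\times\Gamma$ with coordinates $(z,w)$. Recall~\cite{Mu} that a line bundle $\mathcal N$ on an abelian surface has
$\chi(\mathcal N)=\mathcal N^2/2$. If $\mathcal N$ has a non-zero section, then $\chi\ge0$, and if moreover $\chi>0$, then $h^0=\chi$.

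Consider the curves $F_u=\{z=u\}$, $C_u=\{w=u\}$ and $D_u=\{z+w=u\}$. Their classes $F,C,D$ have square $0$ and pairwise intersections $1$.
Let $\pi(z,w)=z$ and $\mathcal N=\OO((N-1)C_0+D_0-F_0)$. Then $\mathcal N\cdot F=N$ and $\chi(\mathcal N)=-1$, so $W=(\pi_*\mathcal N)^*$ has rank $N$ and degree $1$. We have
$$
\Hom(W,A)=H^0(\mathcal N\otimes\pi^*A).
$$
This space vanishes if $\deg A=0$. Hence $W$ is stable, and we may use it in place of $V$. Evaluation at $(y,w)$ defines a line in $W_y$, and a map
$W\to A$ vanishes on this line exactly when the corresponding section vanishes at $(y,w)$.

Take distinct points $u_1,\dots,u_{N-1}$, and let $Y_i\subset\PP(W)$ be the image of $D_{u_i}$. Since $d\le(N-1)(N-2)$, there are integers $\nu_1,\dots,\nu_{N-1}$ with
$$
d\le\nu_i\le N+d-2,\qquad |\nu|=Nd.
$$
We check the hypothesis of Lemma~\ref{L:count} with $X=\emptyset$. Let $|I|=j$ and $\deg A=d$. The maps $W\to A$ vanishing on all $Y_i$, $i\in I$, are the sections of a
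line bundle $\mathcal N_j$ of class $(N-1)C+(1-j)D+(d-1)F$, with
$$
\chi_j=Nd-1-j(N+d-2)<\nu(I^c).
$$
If $\chi_j<0$, then $\Phi_I$ is empty; this includes the case $j=N-1$. If $\chi_j>0$, then $\dim\Phi_I\le\chi_j<\nu(I^c)$.
If $\chi_j=0$, then $0<j<d$, because $d\ge2$. In this case $\mathcal N_j\cdot C=d-j>0$ and $\chi(\mathcal N_j(-C_0))<0$, so the sections of $\mathcal N_j$ restrict
injectively to $C_0$. Hence $\dim\Phi_I\le d-j<\nu(I^c)$.

Thus a general $Z\in Y^\nu$ is stable. It lies over $Nd$ general points of $\Gamma$ and defines a Lax function. Every bundle between $W$ and $W_Z$ is $W_S$ for
some $S\subset Z$. We show that no $S$ with $|S|=N$ is stable, which proves the theorem by Lemma~\ref{L:chain}.

Two lines of $S$ come from the same curve $D_u$, $u=u_i$. The function
$$
\frac{\theta(z+w)\,\theta(z-u)\,\theta(w-u)}{\theta(z+w-u)\,\theta(z)\,\theta(w)}
$$
is elliptic in each variable, so $\mathcal N\otimes\pi^*\OO(u)\cong\OO(D_u+NC_0-C_u)$. The sections of this bundle vanishing on $D_u$ form a space of dimension $N-1$.
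A non-zero one vanishes at the other $N-2$ points as well. It gives a non-zero map $W_S\to\OO(u)$, so $S$ is not stable.
\end{proof}

\begin{theorem}\label{T:double}
For all $N,d\ge2$ there is a Lax function with $d$ poles such that all elementary divisors of $T$ have degree at most two and $L$ has no multiplicative representation.
\end{theorem}
\begin{proof}
Let $M_1,\dots,M_{N-1}$ be line bundles of degree $m$, let $\deg M_N=m+1$, and let $\rho_j$, $j<N$, be a finite collection of principal parts of meromorphic maps $M_N\to M_j$.
Consider the local meromorphic sections $(f_1,\dots,f_N)$ of $\bigoplus M_j$ for which $f_N$ and all $f_j-\rho_jf_N$ are holomorphic.
They form an extension of $M_N$ by $M_1\oplus\dots\oplus M_{N-1}$. By Serre duality, the $j$-th component of its class is the number
$\sum\mathrm{res}\,\rho_j\omega_j\,dz$, where $\omega_j$ spans $\Hom(M_j,M_N)$. By Lemma~\ref{L:crit}, the extension is stable if $M_1,\dots,M_{N-1}$ are pairwise non-isomorphic
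and all these numbers are non-zero.

Take $m=0$ and distinct $M_1,\dots,M_{N-1}$. Choose general effective divisors $E_1=y_1+\dots+y_d$ and $E_2,\dots,E_{N-1}$ of degree $d$, and general points $p_2,\dots,p_{N-1}$.
For $j\ge2$ let $\rho_j$ be a simple pole at $p_j$. Let $\rho_1$ and $\rho_1'$ have simple poles at the points $y_i$, with
$$
\mathrm{res}_{y_i}\,\rho_1\omega_1\,dz=1,\qquad \mathrm{res}_{y_i}\,\rho'_1\omega_1\,dz=1-d.
$$
Let $W$ be the extension defined by $M_1,\dots,M_N$ and $\rho_1,\dots,\rho_{N-1}$. Let $W'$ be defined by the bundles $M_j(E_j)$, $j<N$, and $M_N(E_1)$, with the principal parts
$\rho_1',\rho_2,\dots,\rho_{N-1}$. The first components of the two classes are $d$ and $d(1-d)$, and the others are non-zero by generality. So $W$ and $W'$ are stable, and $W\subset W'$.

At a point of $E_j$, $j\ge2$, the quotient $W'/W$ has length one and is generated by a pole along $M_j$. At $y_i$ it has length two and is cyclic, because $\rho_1\ne\rho_1'$.
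Its only submodule of length one is generated by a pole along $M_1$. Thus the elementary divisors have degree at most two.

Suppose that $W\subset G\subset W'$ and $G$ is stable of degree $N+1$. The saturation of $M_j$ in $G$ has degree at most $1$ for each $j<N$. So $G$ differs from $W$ at no more than one
point of each $E_j$. Since $G/W$ has length $N$, the bundle $G$ must coincide with $W'$ near one point $y_i$. The projection $(f_1,f_N)$ then maps $G$ onto an extension of
$M_N(y_i)$ by $M_1(y_i)$ with class $(d-1)+(1-d)=0$. Hence $G$ has the quotient $M_1(y_i)$ of degree $1$, which contradicts stability. Lemma~\ref{L:chain} completes the proof.
\end{proof}

\section{Quadratic brackets}

Belavin's r-matrix takes values in $\mathfrak{sl}_N\otimes\mathfrak{sl}_N$ and has simple poles at the lattice points only. Its residue at $0$ is a non-zero multiple of
$\mathcal P-I/N$, where $\mathcal P$ is the permutation matrix. Formula~(\ref{bracket}) with $T$ in place of $L$ defines a quadratic Poisson bracket on $\Theta_{d,c}$
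\cite{CLOZ,HM}, and hence a bracket on the projectivization. By the Leibniz rule, multiplication $\Theta_{1,c_d}\times\dots\times\Theta_{1,c_1}\to\Theta_{d,c}$ is a Poisson map,
as in~\cite[Theorem 6]{So}.

Let $E$ be a set of $Nd$ distinct points of $\Gamma$ with sum $Nc$. Denote by $\mathcal S_E\subset\PP(\Theta_{d,c})$ the set of classes $[T]$ such that the zero divisor of $\det T$ is $E$.
For each ordered partition $E=E_1\sqcup\dots\sqcup E_d$ into sets of $N$ points, fix numbers $c_m$ such that $E_m$ has sum $Nc_m$ in $\Gamma$ and $\sum c_m=c$.

\begin{theorem}\label{T:atlas}
The set $\mathcal S_E$ is a symplectic leaf of dimension $Nd(N-1)$. For each partition, multiplication
$$
\mathcal S_{E_d}\times\dots\times\mathcal S_{E_1}\to\mathcal S_E
$$
is a symplectic open embedding. If $N=2$ or $d\ge d_0(N)$, then the $(Nd)!/(N!)^d$ images cover $\mathcal S_E$ for every $E$.
If $2\le d\le(N-1)(N-2)$, then they do not cover it for a general $E$.
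\end{theorem}
\begin{proof}
The description of the leaves goes back to~\cite{HM}. We include an argument because we need it at every point.
The map $[T]\mapsto Z=(\ker T(y))_{y\in E}$ identifies $\mathcal S_E$ with the open set of stable configurations in $\prod_{y\in E}\PP(V_y)$.
Indeed, a stable $V_Z$ is isomorphic to $V\otimes\OO_{d,c}$, because the determinants agree. The linear equations $T(y)\ell_y=0$ then determine $T$ up to a scalar.

This open set is non-empty. For $d=1$, the non-zero maps from $V$ to line bundles of degree $1$ form, up to scalars, a family of dimension $N-1$, and none of them vanishes on a whole fibre.
So none annihilates $N$ general lines. For $d>1$ we take products. Hence $\mathcal S_E$ is smooth and connected of dimension $Nd(N-1)$.

The partial traces of $r$ vanish, so $\det T(u)$ is a Casimir function and Hamiltonian fields are tangent to $\mathcal S_E$.
Fix $[T]\in\mathcal S_E$, a point $y\in E$ and a matrix $\xi$ with $T(y)\xi=0$. The linear function $f=\tr\xi T(y)$ vanishes at $T$, so its Hamiltonian vector at $T$ descends to a Hamiltonian vector on the projectivization.
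By~(\ref{bracket}), this vector is
$$
\{f,T(v)\}=-T(v)K(v),\qquad K(v)=\tr_1\big((\xi T(y)\otimes I)\,r(y-v)\big).
$$
The matrix $K$ is traceless and has a pole at $y$ only. Its residue is a fixed non-zero multiple of $\xi T(y)$, which runs over a space of dimension $N-1$.
Summing over $y\in E$, we get a space of matrices $K$ of dimension $Nd(N-1)$, and $TK$ is proportional to $T$ only for $K=0$. So $\mathcal S_E$ is a symplectic leaf.

For $[T]\in\mathcal S_E$, let $Z_m$ be the part of $Z$ over $E_1\cup\dots\cup E_m$. In a factorization with the given partition, the chain of Lemma~\ref{L:chain} must be $G_m=V_{Z_m}$.
Since $V$ has only scalar endomorphisms, $[T]$ determines the classes $[T_m]$. Multiplication is therefore an injective Poisson map between symplectic manifolds of the same dimension, and so
a symplectic open embedding. Comparing determinants again, we see that its image consists of those $[T]$ for which all $Z_m$ are stable.
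The last two statements now follow from Theorems~\ref{T:two}, \ref{T:long} and~\ref{T:short}.
\end{proof}

\end{document}
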